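\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}

\newtheoremstyle{titled}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{\newline}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{titled}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dH}{\,\mathrm{d}\HM^{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title{A short proof that finite geometric curvature energies yield tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
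\maketitle

\begin{abstract}
We give a short, direct proof of a theorem of Scholtes on arbitrary subsets of $\R^n$. It says that positive thickness, or finite $\U_p^\alpha$ with $p\geq\alpha$, forces an approximate tangent at every point, and that finite $\I_p^\alpha$ with $p\geq2\alpha$, or finite $\M_p^\alpha$ with $p\geq3\alpha$, forces a weak approximate tangent wherever certain density bounds hold. In each case we choose the tangent first and verify it with Chebyshev's inequality. For $\I_p^\alpha$ the proof needs no density bound. For $\M_p^\alpha$ a variant removes the upper density bound, which the original paper left open, and an example shows that the lower density bound cannot be removed.
\end{abstract}
\centerline{\small Mathematics Subject Classification (2020): 28A75}

\section{Introduction}

By a theorem of David and L\'eger \cite{Leger}, a Borel set of finite length in $\R^n$ is rectifiable as soon as its integral Menger curvature $\M_2^1$ is finite. This energy belongs to the family
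\begin{align*}
 \M_p^\alpha(X)\coloneqq\int_X\int_X\int_X\kappa(a,y,z)^p\dH(a)\dH(y)\dH(z),\qquad \alpha,p\in(0,\infty),
\end{align*}
where $\kappa(a,y,z)$ is the reciprocal radius of the circle through $a,y,z$, and is zero if these points lie on a line. Versions for metric spaces and for fractional dimensions are due to Hahlomaa \cite{Hahlomaa} and to Lin and Mattila \cite{LinMattila}.

Related energies go back to the work of Gonzalez and Maddocks on knots \cite{GM}. With
\begin{align*}
 \kappa_i(a,y)\coloneqq\sup_{z\in X}\kappa(a,y,z)\quad\text{and}\quad
 \kappa_G(a)\coloneqq\sup_{y,z\in X}\kappa(a,y,z),
\end{align*}
they are the \emph{inverse thickness} $1/\Delta[X]\coloneqq\sup_{a\in X}\kappa_G(a)$ and
\begin{align*}
 \U_p^\alpha(X)\coloneqq\int_X\kappa_G(a)^p\dH(a),\qquad
 \I_p^\alpha(X)\coloneqq\int_X\int_X\kappa_i(a,y)^p\dH(a)\dH(y).
\end{align*}
For curves, the regularising effect of $\I_p^1$ and $\M_p^1$ was established in \cite{SSvdM09,SSvdM10}; a recent account of the literature is given in \cite{DS}.

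For general sets, Scholtes \cite{Scholtes} studied when these energies produce a tangent at a \emph{prescribed} point $x$. Let $C_{s,\varepsilon}(x)$ be the double cone of those $a\neq x$ for which $a-x$ makes an angle less than $\varepsilon$ with $s$ or $-s$. A family of directions $s(r)\in\Sph$, defined for all small $r>0$, is a \emph{weak approximate $\alpha$-tangent} of $X$ at $x$ if, for each $\varepsilon>0$,
\begin{align*}
 \HM^\alpha\big([X\cap\overline B_r(x)]\setminus C_{s(r),\varepsilon}(x)\big)=o(r^\alpha)\quad\text{as }r\downarrow0.
\end{align*}
If $s(r)$ is constant, it is an \emph{approximate $\alpha$-tangent}. The densities $\Theta_*^\alpha(X,x)$ and $\Theta^{*\alpha}(X,x)$ are the lower and upper limits of $\HM^\alpha(X\cap\overline B_r(x))/(2r)^\alpha$ as $r\downarrow0$. Our aim is a simple proof of the following statement, in which $X$ need not be measurable or have locally finite measure.

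\begin{theorem}[Main result]\label{main}
Let $X\subset\R^n$, $x\in\R^n$ and $\alpha,p\in(0,\infty)$.
\begin{itemize}
 \item[(i)] If $1/\Delta[X]<\infty$, there is an approximate $1$-tangent of $X$ at $x$.
 \item[(ii)] If $p\geq\alpha$ and $\U_p^\alpha(X)<\infty$, there is an approximate $\alpha$-tangent of $X$ at $x$.
 \item[(iii)] If $p\geq2\alpha$ and $\I_p^\alpha(X)<\infty$, there is a weak approximate $\alpha$-tangent of $X$ at $x$.
 \item[(iv)] If $p\geq3\alpha$, $\M_p^\alpha(X)<\infty$ and $0<\Theta_*^\alpha(X,x)\leq\Theta^{*\alpha}(X,x)<\infty$, there is a weak approximate $\alpha$-tangent of $X$ at $x$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{Scholtes} with two hypotheses deleted, namely $\HM^1(X)<\infty$ in (i) and $\Theta_*^\alpha(X,x)>0$ in (iii). The introduction of \cite{Scholtes} leaves open whether the upper density bound in (iv) is needed. A variant of our proof shows that it is not; we know of no earlier proof of this.

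\begin{proposition}[The upper density bound is superfluous]\label{noupper}
Theorem \ref{main} (iv) remains true without the hypothesis $\Theta^{*\alpha}(X,x)<\infty$.
\end{proposition}

The one density hypothesis that is left cannot be deleted.

\begin{proposition}[The lower density bound is needed for $\alpha=1$]\label{lower}
There is a set $X\subset\R^2$ that has no weak approximate $1$-tangent at $0$, although $\M_p^1(X)<\infty$ for all $p\in(0,\infty)$.
\end{proposition}

Let us compare the two proofs. In \cite{Scholtes} one assumes that no tangent exists and finds, at arbitrarily small scales, two large pieces of $X$ separated by a definite angle. This takes a reduction to locally finite measure, with a separate argument for $\alpha<1$, an iterative selection of ever narrower cones, density estimates for sets without tangents and, for $\M_p^\alpha$, simultaneous estimates on annuli. We need none of these steps, because we exhibit the tangent. It is any limit of secant directions in (i) and (ii), a direction of best fit in (iii), and the direction of a typical secant in a ball of radius $o(r)$ in (iv).

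Several ingredients are borrowed. From \cite{Scholtes} we keep the treatment of measurability by semi-continuity, the decay of energy on small balls, and the use of $x$ itself as a third vertex. The limit in Section \ref{secU} is the reciprocal tangent-point radius, cf.\ \cite{GM}. Choosing an approximating line or plane through typical points is the standard way to bound Jones' $\beta$-numbers by Menger curvature, see \cite{Leger,LW,Meurer,Kolasinski}, and Lemma \ref{secant} is an instance of it. Kolasi\'nski \cite{Kolasinski} also detects tangents by integrating the sine of an angle, as we do in Section \ref{secI}.

After fixing notation in Section \ref{secnotation}, we prove Theorem \ref{main} in Sections \ref{secU}--\ref{secM}, using only basic measure theory. Section \ref{secdensity} contains the proofs of the two propositions and is not needed for the theorem.

\section{Notation and first properties of the energies}\label{secnotation}

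We take $x=0$ and write $B_r$ for the \emph{closed} ball of radius $r$ about $0$. We assume that $0$ is an accumulation point of $X$, since otherwise every direction is an approximate tangent.

As in \cite{Scholtes}, integrals over $X$ refer to the Hausdorff measure of the metric space $X$. Its image under the inclusion into $\R^n$ is the Borel measure
\begin{align*}
 \mu(A)\coloneqq\HM^\alpha(X\cap A),
\end{align*}
which vanishes on points, and the energies are iterated integrals with respect to $\mu$. All integrands are Borel functions. Indeed, $\kappa\geq0$ is continuous on the open set of triples of distinct points and zero elsewhere, so it is lower semi-continuous. This property passes to suprema, to positive powers and, by Fatou's lemma, to partial integrals.

When one of the three integral energies is assumed finite, $\omega(r)$ denotes that energy with its outermost integral restricted to $B_r$. Since $\mu(\{0\})=0$, dominated convergence gives
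\begin{align*}
 \omega(r)\to0\quad\text{as }r\downarrow0.
\end{align*}

For $a,b\neq0$ let $\sigma(a,b)\coloneqq\sin\measuredangle(a,0,b)\in[0,1]$. If $\varepsilon<\pi/2$, a point $a\neq0$ lies outside $C_{s,\varepsilon}(0)$ exactly when $\sigma(a,s)\geq\sin\varepsilon$. So we put
\begin{align*}
 Z(r,s,\delta)\coloneqq\{a\in B_r\setminus\{0\}\mid\sigma(a,s)\geq\delta\},
\end{align*}
and our task is to find $s(r)$, constant in (i) and (ii), such that
\begin{align*}
 \mu(Z(r,s(r),\delta))=o(r^\alpha)\quad\text{for each }\delta\in(0,1).
\end{align*}

We use two facts from elementary geometry. If $a,y,z$ are distinct and $L_{y,z}$ is the line through $y$ and $z$, the law of sines gives
\begin{align}\label{sines}
 \kappa(a,y,z)=\frac{2\sin\measuredangle(a,z,y)}{\abs{a-y}}=\frac{2\dist(a,L_{y,z})}{\abs{a-y}\,\abs{a-z}}.
\end{align}
A line $L$ with direction $s$ is a translate of $\R s$ by a vector of length $\dist(0,L)$, so that
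\begin{align}\label{parallel}
 \abs[\big]{\dist(a,L)-\abs a\,\sigma(a,s)}\leq\dist(0,L)\quad\text{for all }a\neq0.
\end{align}

\section{Finite $1/\Delta$ or $\U_p^\alpha$ gives tangents for $p\geq\alpha$}\label{secU}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Choose points $y_j\neq z_j$ of $X$ that tend to $0$. After passing to a subsequence, $(y_j-z_j)/\abs{y_j-z_j}$ converges to some $s\in\Sph$. By \eqref{sines} and \eqref{parallel},
\begin{align*}
 \kappa_G(a)\geq\lim_{j\to\infty}\kappa(a,y_j,z_j)=\frac{2\sigma(a,s)}{\abs a}\geq\frac{2\delta}{r}\quad\text{for all }a\in Z(r,s,\delta).
\end{align*}
In case (i) it follows that $Z(r,s,\delta)$ contains no point of $X$ once $r<2\delta\Delta[X]$. In case (ii) Chebyshev's inequality gives $\mu(Z(r,s,\delta))\leq(2\delta)^{-p}r^p\omega(r)=o(r^\alpha)$.
\end{proof}

\section{Finite $\I_p^\alpha$ gives weak tangents for $p\geq2\alpha$}\label{secI}

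\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $a,b\in B_r\setminus\{0\}$ be distinct. Letting $z\to0$ within $X$, we get from \eqref{sines}
\begin{align*}
 \kappa_i(a,b)\geq\lim_{z\to0}\kappa(a,b,z)=\frac{2\sigma(a,b)}{\abs{a-b}}\geq\frac{\sigma(a,b)}r.
\end{align*}
The function $s\mapsto\int_{B_r}\sigma(a,s)^p\dmu(a)$ is lower semi-continuous on $\Sph$ by Fatou's lemma, so it attains its minimum $h(r)\in[0,\infty]$ at some $s(r)$. Clearly $h(r)\leq\mu(B_r)$. Comparing $s(r)$ with the directions $b/\abs b$, we obtain
\begin{align*}
 h(r)^2\leq\int_{B_r}h(r)\dmu(b)\leq\int_{B_r}\int_{B_r}\sigma(a,b)^p\dmu(a)\dmu(b)\leq r^p\omega(r).
\end{align*}
By Chebyshev's inequality, $\mu(Z(r,s(r),\delta))\leq\delta^{-p}h(r)\leq\delta^{-p}r^{p/2}\omega(r)^{1/2}=o(r^\alpha)$.
\end{proof}

\section{Finite $\M_p^\alpha$ gives weak tangents for $p\geq3\alpha$}\label{secM}

Now the energy contains no supremum, so we find a secant by averaging.

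\begin{lemma}[Little mass lies far from a typical secant]\label{secant}
Let $\M_p^\alpha(X)<\infty$, and let $\rho,m,w\in(0,\infty)$ satisfy $\mu(B_\rho)\geq m$ and $\omega(\rho)<w$. Then there is a line $L$ meeting $B_\rho$ such that, for all $t\geq\rho$ and $\tau>0$,
\begin{align}\label{far}
 \mu\big(\{a\in B_t\mid\dist(a,L)\geq\tau\max\{\abs a,\rho\}\}\big)\leq\Big(\frac{2t}\tau\Big)^p\frac w{m^2}.
\end{align}
\end{lemma}
\begin{proof}
There are distinct $y,z\in B_\rho$ with $\int\kappa(a,y,z)^p\dmu(a)\leq w/m^2$. Otherwise, since points are null sets, integration in $y$ and $z$ over $B_\rho$ would give $\omega(\rho)\geq w$. Let $L\coloneqq L_{y,z}$. Both $\abs{a-y}$ and $\abs{a-z}$ are at most $2\max\{\abs a,\rho\}$, so \eqref{sines} shows that $\kappa(a,y,z)\geq\tau/(2t)$ on the set in \eqref{far}. Now apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
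There are $c,C\in(0,\infty)$ with $ct^\alpha\leq\mu(B_t)\leq Ct^\alpha$ for all small $t$. Let $\lambda=\lambda(r)\coloneqq(\omega(r)+r)^{1/(3\alpha)}$, which tends to $0$ with $r$. For small $r$, Lemma \ref{secant} applies with
\begin{align*}
 \rho=\lambda r,\qquad m=c\rho^\alpha,\qquad w=\lambda^{3\alpha}.
\end{align*}
Let $s(r)$ be a direction of the resulting line $L$. If $a\in Z(r,s(r),\delta)$ and $\abs a>2\rho/\delta$, then $\dist(a,L)\geq\delta\abs a-\rho\geq\delta\abs a/2$ by \eqref{parallel}. Hence \eqref{far}, with $t=r$ and $\tau=\delta/2$, gives for small $r$
\[
 \mu(Z(r,s(r),\delta))\leq\mu(B_{2\rho/\delta})+\Big(\frac{4r}\delta\Big)^p\frac w{m^2}
 \leq\Big[C\Big(\frac2\delta\Big)^\alpha+\Big(\frac4\delta\Big)^p\frac{r^{p-3\alpha}}{c^2}\Big]\lambda^\alpha r^\alpha=o(r^\alpha).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Only the lower density bound is needed for $\M_p^\alpha$}\label{secdensity}

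The upper density bound was used only to discard the ball $B_{2\rho/\delta}$. To do without it, we choose $\rho$ by prescribing the mass of $B_\rho$, and we show that $L$ passes within distance $o(\rho)$ of the origin.

\begin{proof}[Proof of Proposition \ref{noupper}]
\textbf{Case 1.} Suppose that some ball about $0$ has finite measure. Then there are $c>0$ and $r_0\in(0,1]$ with $ct^\alpha\leq\mu(B_t)<\infty$ for $0<t\leq r_0$. Let $\eta=\eta(r)\coloneqq(\omega(r)+r)^{1/3}$, and let $r<r_0$ be so small that $\eta\leq c$. The function $t\mapsto\mu(B_t)$ is non-decreasing and right-continuous on $[0,r_0)$ and vanishes at $0$. So there is a least $\rho\in(0,r]$ with $\mu(B_\rho)\geq\eta r^\alpha$, and by minimality
\begin{align}\label{core}
 \mu(\{a\mid\abs a<\rho\})\leq\eta r^\alpha.
\end{align}
Apply Lemma \ref{secant} with $m=\eta r^\alpha$ and $w=\eta^3$, and let $s(r)$ be a direction of $L$.

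Fix $\delta\in(0,1)$, and put $\tau\coloneqq\delta/3$ and $D\coloneqq\{a\mid\dist(a,L)\geq\tau\max\{\abs a,\rho\}\}$. For $t\leq r$ we have $t^p\leq t^\alpha r^{2\alpha}$, so \eqref{far} gives
\begin{align}\label{allscales}
 \mu(D\cap B_t)\leq(2/\tau)^p\eta\,t^\alpha\quad\text{for all }t\in[\rho,r].
\end{align}
We first take $t=\rho$. Once $r$ is so small that $(2/\tau)^p\eta<c\tau^\alpha$, we get $\mu(D\cap B_\rho)<\mu(B_{\tau\rho})$. Then some point of $B_{\tau\rho}$ lies outside $D$, and therefore $\dist(0,L)<2\tau\rho$. By \eqref{parallel}, every $a\in Z(r,s(r),\delta)$ with $\abs a\geq\rho$ now satisfies
\begin{align*}
 \dist(a,L)\geq3\tau\abs a-2\tau\rho\geq\tau\abs a,
\end{align*}
and so belongs to $D$. From \eqref{core} and \eqref{allscales} with $t=r$ we conclude that
\begin{align*}
 \mu(Z(r,s(r),\delta))\leq\big[1+(2/\tau)^p\big]\eta\,r^\alpha=o(r^\alpha).
\end{align*}
\textbf{Case 2.} Suppose that $\mu(B_t)=\infty$ for all $t>0$. Lemma \ref{secant} with $\rho=1/j$, $m=j$ and $w=\M_p^\alpha(X)+1$ provides lines $L_j$. Along a subsequence their directions converge to some $s$. Fix $r$ and $\delta$. By \eqref{parallel}, each $a\in Z(r,s,\delta)$ satisfies $\dist(a,L_j)\geq\frac\delta2\max\{\abs a,1/j\}$ for all large $j$ in the subsequence. Fatou's lemma and \eqref{far} give
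\[
 \mu(Z(r,s,\delta))\leq\lim_{j\to\infty}\Big(\frac{4r}\delta\Big)^p\frac w{j^2}=0.\qedhere
\]
\end{proof}

Like the set $F$ of \cite{Scholtes}, our example consists of rapidly shrinking segments. Ours are placed so that each subtends a fixed angle at the origin.

\begin{proof}[Proof of Proposition \ref{lower}]
For $k\geq1$ let
\begin{align*}
 \ell_k\coloneqq2^{-k!},\qquad S_k\coloneqq\{\ell_k\}\times[0,\ell_k],\qquad T_k\coloneqq\bigcup_{j\geq k}S_j,
\end{align*}
and put $X\coloneqq T_1$. Note that $\ell_{k+1}=\ell_k^{k+1}\leq\ell_k/2$ and $\HM^1(T_k)\leq2\ell_k$.

\noindent\textbf{Step 1.} Consider a non-collinear triple in $X$, and let $S_k$ be the first segment that contains one of its points. Up to a permutation, the triple lies in $S_k\times T_{k+1}\times T_k$. Two of its points are then at least $\ell_k/2$ apart, so $\kappa\leq4/\ell_k$. Hence, for every $p>0$,
\begin{align*}
 \M_p^1(X)\leq6\sum_{k\geq1}\ell_k\cdot2\ell_{k+1}\cdot2\ell_k\cdot\Big(\frac4{\ell_k}\Big)^p=24\cdot4^p\sum_{k\geq1}\ell_k^{k+3-p}<\infty.
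\end{align*}
\textbf{Step 2.} The segment $S_k\subset B_{2\ell_k}$ is parametrised by the polar angle $\theta\in[0,\pi/4]$ as $\ell_k(1,\tan\theta)$, with speed at most $2\ell_k$. A cone $C_{s,1/8}(0)$ thus covers a part of $S_k$ of length at most $\ell_k/2$. For $r=2\ell_k$ and every direction $s$ it follows that $\HM^1([X\cap B_r]\setminus C_{s,1/8}(0))\geq r/4$. This rules out a weak approximate $1$-tangent at $0$.
\end{proof}

\begin{thebibliography}{SSvdM10}

\bibitem[DS26]{DS}
A.~Dohmen and S.~Scholtes, \emph{A sharp lower bound for integral Menger curvature}, arXiv:2610.15981 (2026).

\bibitem[GM99]{GM}
O.~Gonzalez and J.~H. Maddocks, \emph{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999), 4769--4773.

\bibitem[Hah08]{Hahlomaa}
I.~Hahlomaa, \emph{Menger curvature and rectifiability in metric spaces}, Adv. Math. \textbf{219} (2008), 1894--1915.

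\bibitem[Kol17]{Kolasinski}
S.~Kolasi\'nski, \emph{Higher order rectifiability of measures via averaged discrete curvatures}, Rev. Mat. Iberoam. \textbf{33} (2017), 861--884.

\bibitem[L\'eg99]{Leger}
J.~C. L\'eger, \emph{Menger curvature and rectifiability}, Ann. of Math. (2) \textbf{149} (1999), 831--869.

\bibitem[LM01]{LinMattila}
Y.~Lin and P.~Mattila, \emph{Menger curvature and $C^1$ regularity of fractals}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1755--1762.

\bibitem[LW09]{LW}
G.~Lerman and J.~T. Whitehouse, \emph{High-dimensional Menger-type curvatures. Part II: $d$-separation and a menagerie of curvatures}, Constr. Approx. \textbf{30} (2009), 325--360.

\bibitem[Meu18]{Meurer}
M.~Meurer, \emph{Integral Menger curvature and rectifiability of $n$-dimensional Borel sets in Euclidean $N$-space}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1185--1250.

\bibitem[Sch12]{Scholtes}
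S.~Scholtes, \emph{Tangency properties of sets with finite geometric curvature energies}, Fund. Math. \textbf{218} (2012), 165--191. We refer to the version arXiv:1202.0472.

\bibitem[SSvdM09]{SSvdM09}
P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, \emph{A geometric curvature double integral of Menger type for space curves}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 195--214.

\bibitem[SSvdM10]{SSvdM10}
P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, \emph{Regularizing and self-avoidance effects of integral Menger curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 145--187.

\end{thebibliography}

\end{document}
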